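\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{case}{Case}
\newtheorem{subcase}{Subcase}[case]
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{\bf Gallai-Ramsey multiplicity of the triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For positive integers $k$ and $n$, let $g_k(n)$ be the least number of monochromatic triangles in a $k$-coloring of the edges of $K_n$ with no rainbow triangle. Goodman found $g_2(n)$ in 1959, and Li, Broersma and Wang [Extremal problems and results related to Gallai-colorings. Discrete Math., 344:112567, 2021] conjectured a formula for every $k$. For $k\ge3$ and large $n$, the formula was known only when $k=3$, where it follows from a flag algebra computation.

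In this paper we prove the formula for all $k$ and all $n$, without computer assistance. We also find all extremal colorings when $k$ is odd and $n\ge 3\cdot 5^{(k-1)/2}$. Finally, we prove a second conjecture of the same authors, which gives for large $n$ the maximum number of edges of a $k$-colored $K_n$ that lie in no rainbow and no monochromatic triangle.
\end{abstract}

\section{Introduction}

An edge-coloring of a complete graph is a \emph{Gallai coloring} if no triangle is rainbow, and a \emph{Gallai $k$-coloring} if in addition its colors come from a fixed set of size $k$. The Gallai-Ramsey number $gr_k(K_3:H)$ is the least $n$ for which every Gallai $k$-coloring of $K_n$ has a monochromatic copy of $H$. Results on these numbers are collected in the survey \cite{FMO}. The triangle was settled by Chung and Graham, and a short proof appears in \cite{GSSS}.

\begin{theorem}[\cite{CG}]\label{Thm:CG}
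The number $gr_k(K_3:K_3)$ equals $5^{k/2}+1$ for even $k$ and $2\cdot5^{(k-1)/2}+1$ for odd $k$.
\end{theorem}

Once $n$ reaches this number, one may ask how many monochromatic triangles are forced. Let $M_k(n)$ be the minimum number of monochromatic triangles over all $k$-colorings of $K_n$, and let $g_k(n)$ be the minimum over Gallai $k$-colorings. Thus $g_1(n)=M_1(n)=\binom n3$ and $g_2(n)=M_2(n)$. For given $k$ and $n$, define $i,N,m,r$ by
\begin{equation}\label{Eq:Not}
i\in\{1,2\},\quad i\equiv k \!\!\pmod 2,\quad N=5^{(k-i)/2},\quad n=Nm+r,\quad 0\le r<N.
\end{equation}
Li, Broersma and Wang proposed the following.

\begin{conjecture}[\cite{LBW}]\label{Conj:Mult}
For $n\ge gr_k(K_3:K_3)$,
$$
g_k(n)=r\,M_i(m+1)+(N-r)\,M_i(m).
$$
\end{conjecture}

The function $M_2$ in this formula is given by a classical result of Goodman.

\begin{theorem}[\cite{Goodman}]\label{Thm:Goodman}
For $n\ge0$,
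$$
M_2(n)=\begin{cases}
n(n-2)(n-4)/24 & \text{if $n$ is even,}\\
n(n-1)(n-5)/24 & \text{if } n\equiv1 \pmod 4,\\
(n+1)(n-3)(n-4)/24 & \text{if } n\equiv3 \pmod 4.
\end{cases}
$$
\end{theorem}

For $k=3$ and large $n$, Conjecture~\ref{Conj:Mult} follows from a theorem of Cummings et al., proved with flag algebras.

\begin{theorem}[\cite{CKPSTY}]\label{Thm:Three}
If $n=5m+r$ is sufficiently large and $0\le r\le4$, then $M_3(n)=r\binom{m+1}3+(5-r)\binom m3$.
\end{theorem}

The conjecture was also checked in \cite{LBW} for $n=gr_k(K_3:K_3)$, and for odd $k$ and $n<3N$. The general lower bound in that paper makes a proportion of order $5^{-3k/2}$ of all triangles monochromatic, while the conjectured proportion has order $5^{-k}$. Our main result proves the conjecture in full.

\begin{theorem}\label{Thm:Main}
For all $k\ge1$ and $n\ge1$,
$$
g_k(n)=\begin{cases}
r\binom{m+1}{3}+\big(5^{(k-1)/2}-r\big)\binom m3 & \text{if $k$ is odd,}\\[2pt]
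r\,M_2(m+1)+\big(5^{(k-2)/2}-r\big)M_2(m) & \text{if $k$ is even.}
\end{cases}
$$
\end{theorem}

In particular, $g_k(n)/\binom n3$ tends to $5^{-(k-1)}$ for odd $k$ and to $\frac14\cdot5^{-(k-2)}$ for even $k$. For $k=4$ the limit is $1/100$. When rainbow triangles are allowed, the limit for four colors is $1/256$, by a result of Kiem, Pokutta and Spiegel \cite{KPS}.

The proof also gives the structure of the \emph{extremal} Gallai $k$-colorings, those with exactly $g_k(n)$ monochromatic triangles. The \emph{pentagon} is the $2$-coloring of $K_5$ in which both colors form $5$-cycles. A \emph{$5$-split} of a colored complete graph is a partition into five nonempty parts, joined as a blow-up of a pentagon, such that neither color of this pentagon appears inside a part. A \emph{$2$-split} is a partition into two nonempty parts joined entirely in one color, which appears inside neither part.

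\begin{theorem}\label{Thm:Structure}
Let $k\ge3$ and $n\ge gr_k(K_3:K_3)$. Every extremal Gallai $k$-coloring of $K_n$ has a $2$-split or a $5$-split. If $k$ is odd and $n\ge3N$, then a Gallai $k$-coloring of $K_n$ is extremal if and only if $(k-1)/2$ successive rounds of $5$-splits cut it into $N$ monochromatic complete graphs, each of order $m$ or $m+1$.
\end{theorem}

For $k=3$ and large $n$, this description follows from \cite{CKPSTY}, as noted in \cite{LBW}.

A second conjecture in \cite{LBW} concerns arbitrary $k$-colorings of $K_n$. Call an edge \emph{good} if it lies in no rainbow triangle and no monochromatic triangle, and let $f_k(n)$ be the maximum possible number of good edges. As usual, $\ex(n,K_p)$ is the maximum number of edges in a $K_p$-free graph of order $n$.

\begin{conjecture}[\cite{LBW}]\label{Conj:Good}
For $k\ge2$ and sufficiently large $n$, we have $f_k(n)=\ex(n,K_p)$, where $p=gr_{k-1}(K_3:K_3)$.
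\end{conjecture}

This was proved in \cite{LBW} up to an error of $o(n^2)$. The exact statement was known for $k=2$ from \cite{KS} and for $k=3$ from \cite{LPS}. In Section~\ref{Sec:Good} we prove it for every $k$.

\begin{theorem}\label{Thm:Good}
Conjecture~\ref{Conj:Good} holds. Moreover, for large $n$, the good edges of any $k$-coloring attaining $f_k(n)$ form a Tur\'an graph.
\end{theorem}

Our approach comes from the work of Magnant and Schiermeyer \cite{MS} on $K_5$, which builds on that of Liu et al.~\cite{LMSSS} on $K_4$. They strengthen the induction so that it records what each color is still allowed to do, and they bound a total weight of the parts of a Gallai partition. In their setting, using a color between the parts lowers the order of the clique forbidden in that color inside the parts. In a counting problem nothing is forbidden, so we instead charge a price for each further edge of such a color. This leads to the following refinement, from which Theorems~\ref{Thm:Main} and~\ref{Thm:Structure} are derived in Section~\ref{Sec:MainPf}.

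Fix a real number $\lambda\ge1$, and set
$$
T=1+\tfrac43\sqrt{2\lambda},\qquad W_j=\max_{s\in\mathbb Z_{\ge0}}\big(\lambda s-M_j(s)\big)\quad(j=1,2),\qquad W_j=5W_{j-2}\quad(j\ge3).
$$
Given a set $F$ of colors, we call the colors in $F$ \emph{free}. All other colors, and the edges that carry them, are \emph{priced}. If a colored complete graph $G$ has $\mu(G)$ monochromatic triangles and $p_F(G)$ priced edges, then its \emph{weight} is
$$
w_F(G)=\lambda|G|-\mu(G)-T\,p_F(G).
$$

\begin{theorem}\label{Thm:Refined}
Let $G$ be a Gallai colored complete graph with any number of colors, and let $F$ be a set of $j\ge1$ colors. Then
$$
w_F(G)\le W_j.
$$
If $j\ge3$ and equality holds, then either $G$ has a $5$-split, or $W_j=2W_{j-1}$ and $G$ has a $2$-split.
\end{theorem}

\section{Preliminaries}

This section collects the known results that we use and several inequalities. We begin with Gallai's decomposition, in the form given in \cite{GS}.

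\begin{theorem}[\cite{Gallai}]\label{Thm:Gallai}
The vertices of a Gallai colored complete graph of order at least two can be divided into at least two nonempty parts so that each pair of parts is joined in a single color, and at most two colors occur between the parts altogether.
\end{theorem}

Such a division is a \emph{Gallai partition}, and one vertex from each part spans its \emph{reduced graph}. We identify a vertex set with the colored graph that it induces. Recall that every $2$-coloring of $K_6$ has a monochromatic triangle, and that the pentagon is the only $2$-coloring of $K_5$ without one.

The next result is needed only in Section~\ref{Sec:Good}.

\begin{theorem}[\cite{Sim}]\label{Thm:Sim}
Let $H$ be a graph of chromatic number $p\ge3$ having an edge whose deletion lowers the chromatic number. For large $n$, every $H$-free graph of order $n$ has at most $\ex(n,K_p)$ edges, with equality only for the $(p-1)$-partite Tur\'an graph.
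\end{theorem}

We now record some consequences of Goodman's formula.

\begin{lemma}\label{Lem:M}
For $j\in\{1,2\}$, the differences $M_j(s+1)-M_j(s)$, $s\ge0$, form a nondecreasing sequence of nonnegative integers. Moreover, for all integers $s\ge0$,
$$
M_2(2s)=2M_1(s),\qquad M_2(s)\ge\frac{s(s-1)(s-5)}{24},\qquad M_2(s)\ge2(s-5).
$$
\end{lemma}

\begin{proof}
The differences of $M_1$ are $\binom s2$. Theorem~\ref{Thm:Goodman} gives the first two displayed statements directly, and it also gives $M_2(2a+1)=\binom a3+\binom{a+1}3-\lfloor a/2\rfloor$. So the differences of $M_2$ at $s=2a$ and $s=2a+1$ are
$$
\binom a2-\Big\lfloor\frac a2\Big\rfloor\qquad\text{and}\qquad\binom a2+\Big\lfloor\frac a2\Big\rfloor=\binom{a+1}2-\Big\lfloor\frac{a+1}2\Big\rfloor,
$$
respectively. These are nonnegative and nondecreasing. The last inequality follows because $M_2(5)=0$ and $M_2(6)=2$.
\end{proof}

The following lemma contains all the numerical information used in the proof of Theorem~\ref{Thm:Refined}.

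\begin{lemma}\label{Lem:Num}
For every $\lambda\ge1$,
\begin{description}
\item{\rm(i)} $T(2T-3)\ge6\lambda$, and hence $T^2>3\lambda$;
\item{\rm(ii)} $2W_1>\lambda(T+1)$;
\item{\rm(iii)} $2W_1\le W_2\le2W_1+\lambda$;
\item{\rm(iv)} $\lambda T<2W_1\le W_2$ and $\lambda T+W_2<4W_1$;
\item{\rm(v)} $2W_{j-1}\le W_j$ for all $j\ge2$, with strict inequality if $j$ is odd and $\lambda>1$.
\end{description}
\end{lemma}

\begin{proof}
Put $z=T-1$, so that $z>1$ and $z^2=32\lambda/9$. Then $T(2T-3)=2z^2+z-1>6\lambda$, which gives (i).

For (ii), choose an integer $s\ge3$ with $\binom{s-1}2\le\lambda\le\binom s2$, and consider the concave function
$$
\varphi(y)=ys-\binom s3-y\Big(1+\frac23\sqrt{2y}\Big).
$$
At $y=\binom{s-1}2$ we have $ys-\binom s3=\frac{2s}3y$ and $\sqrt{2y}<s-\frac32$, so $\varphi(y)>0$. At $y=\binom s2$ we have $ys-\binom s3=\frac{2s+2}3y$ and $\sqrt{2y}<s-\frac12$, so again $\varphi(y)>0$. Hence $\varphi(\lambda)>0$, and $W_1\ge\lambda s-\binom s3>\lambda(T+1)/2$.

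By Lemma~\ref{Lem:M}, the maximum of $\lambda s-M_2(s)$ over even $s$ is $2W_1$. Passing from $s=2a$ to $s=2a+1$ increases this expression by at most $\lambda$. This proves (iii), and (iv) follows from (ii) and (iii).

Since $W_j=5W_{j-2}$, it is enough to prove (v) for $j=2$ and $j=3$. The case $j=2$ is part of (iii). Taking $s=2$ and $s=3$ in the definition of $W_1$ gives $W_1\ge\max\{2\lambda,3\lambda-1\}$. So $2W_2\le4W_1+2\lambda\le5W_1=W_3$, and the last inequality is strict if $\lambda>1$.
\end{proof}

For reduced graphs we need a form of Goodman's bound with weights on the vertices. A weighted form of Ramsey's theorem plays a similar role in the work of Fox, Grinshpun and Pach \cite{FGP}.

\begin{lemma}\label{Lem:Sample}
Let $D$ be a $2$-colored complete graph whose vertices $v$ carry numbers $y_v\ge0$, and let $c>0$. Let $\Delta$ be the sum of $y_uy_vy_z$ over the monochromatic triangles $uvz$ of $D$, and let $P=\sum_v\min\{1,y_v/c\}$. Then $\Delta\ge2c^3(P-5)$.
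\end{lemma}

\begin{proof}
Form a random set $I$ by including each vertex $v$ independently with probability $\min\{1,y_v/c\}$. The expected value of $\mu(I)$ is at most $\Delta/c^3$. By Lemma~\ref{Lem:M} we always have $\mu(I)\ge2(|I|-5)$, and the right side has expected value $2(P-5)$.
\end{proof}

\section{One or Two Free Colors}\label{Sec:Two}

Here we treat the smallest values of $j$, for which Gallai's theorem is not needed. The \emph{load} $\ell(v)$ of a vertex $v$ is the number of monochromatic triangles containing $v$, plus $T$ times the number of priced edges at $v$. Thus
\begin{equation}\label{Eq:Load}
w_F(G)=w_F(G-v)+\lambda-\ell(v).
\end{equation}

\begin{lemma}\label{Lem:Base}
Let $|F|=j\in\{1,2\}$, and let $G$ be a colored complete graph of order $n\ge2$ in which every load is at most $\lambda$. Then $w_F(G)\le W_j$.
\end{lemma}

\begin{proof}
Write $p=p_F(G)$ and $C=\mu(G)+Tp$. The loads sum to $3\mu(G)+2Tp\ge2C$, so
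\begin{equation}\label{Eq:C}
C\le\lambda n/2.
\end{equation}
Recolor each priced edge independently with a uniformly random free color. At most $(n-2)p$ triangles contain a priced edge, and each of them becomes monochromatic with probability at most $1/j$. Therefore
$$
M_j(n)\le\mu(G)+\frac{n-2}{j}\,p.
$$
If $n-2\le jT$, then $C\ge M_j(n)$, and so $w_F(G)=\lambda n-C\le W_j$.

Suppose instead that $n-2>jT$. Then $C\ge jT\,M_j(n)/(n-2)$. For $j=1$, Lemma~\ref{Lem:Num}(i) gives
$$
C\ge\frac{Tn(n-1)}6>\frac{nT^2}6>\frac{\lambda n}2.
$$
For $j=2$ we have $n-5>2T-3>0$, so Lemmas~\ref{Lem:M} and~\ref{Lem:Num}(i) give
$$
C\ge\frac{Tn(n-1)(n-5)}{12(n-2)}>\frac{nT(2T-3)}{12}\ge\frac{\lambda n}2.
$$
Both conclusions contradict \eqref{Eq:C}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Refined} (and Theorems~\ref{Thm:Main} and~\ref{Thm:Structure})}\label{Sec:MainPf}

We first recall the construction from \cite{LBW} that gives the upper bound in Theorem~\ref{Thm:Main}. Let $Q_0$ be a single vertex, and obtain $Q_{a+1}$ by joining five copies of $Q_a$ as a blow-up of a pentagon in two new colors. Then $Q_{(k-i)/2}$ has $N$ vertices, uses $k-i$ colors, and has no rainbow or monochromatic triangle. Using the remaining $i$ colors, replace $r$ of its vertices by copies of $K_{m+1}$ with $M_i(m+1)$ monochromatic triangles, and the others by copies of $K_m$ with $M_i(m)$ monochromatic triangles. The result is a Gallai $k$-coloring of $K_n$ whose monochromatic triangles all lie inside the inserted graphs. Hence
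\begin{equation}\label{Eq:Upper}
g_k(n)\le r\,M_i(m+1)+(N-r)\,M_i(m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Refined}]
We use induction on $|G|$, for all sets $F$ at once, and write $w$ for $w_F$. If $|G|\le1$, then $w(G)\le\lambda<W_1\le W_j$. So let $|G|\ge2$. We may assume that
\begin{equation}\label{Eq:Assume}
w(G)\ge W_j,
\end{equation}
and we must show that equality holds and that, for $j\ge3$, the graph $G$ has a split as stated.

For a set $S$ of colors, let $e_S(Y)$ count the edges inside $Y$ with a color in $S$. If $S\subseteq F$, then $w_{F\setminus S}(Y)=w(Y)-Te_S(Y)$. So the induction hypothesis takes the following form.

\begin{fact}\label{Fact:Ind}
If $Y\subsetneq V(G)$ and $S\subsetneq F$, then $w(Y)\le W_{j-|S|}+Te_S(Y)$.
\end{fact}

Taking $S=\emptyset$ and using \eqref{Eq:Load} and \eqref{Eq:Assume}, we obtain a second fact.

\begin{fact}\label{Fact:Load}
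We have $w(G-U)\le w(G)$ for every nonempty $U\subseteq V(G)$. In particular, every load is at most $\lambda$.
\end{fact}

If $j\le2$, then Lemma~\ref{Lem:Base} finishes the proof, so let $j\ge3$. Take a Gallai partition $G_1,\dots,G_q$ of $G$ whose reduced graph uses no colors other than red and blue. At this point either color may be free or priced. Let $e_R(Y)$ and $e_B(Y)$ count the red and the blue edges inside a set $Y$.

For a part $X$, let $R_X$ and $B_X$ be the sets of vertices outside $X$ that are joined to $X$ in red and in blue, respectively. Define the \emph{net weight} of $X$ by
$$
u(X)=w(X)-|R_X|\,e_R(X)-|B_X|\,e_B(X).
$$
The two subtracted terms count the monochromatic triangles with exactly two vertices in $X$. Note that $u(X)\le\lambda|X|$. Set $c=W_{j-2}/\lambda$. By Lemma~\ref{Lem:Num}(i), (ii) and~(v),
\begin{equation}\label{Eq:c}
2c>T+1,\qquad 2c^2>\lambda,\qquad Tc>\lambda.
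\end{equation}
We distinguish two cases according to the largest net weight of a part.

\begin{case}\label{Case:Light}
Every part has net weight at most $W_{j-2}$.
\end{case}

Let $\Delta$ be the number of monochromatic triangles meeting three parts, and let $p'$ be the number of priced edges between parts. Put $P=\sum_a\min\{1,|G_a|/c\}$. Since $u(G_a)\le\lambda\min\{|G_a|,c\}$ for every $a$, we have
\begin{equation}\label{Eq:Light}
w(G)=\sum_{a=1}^qu(G_a)-\Delta-Tp'\le\lambda cP-\Delta-Tp'.
\end{equation}
Recall that $W_j=5\lambda c$. If $P<5$, then \eqref{Eq:Light} gives $w(G)<W_j$. If $P>5$, then Lemma~\ref{Lem:Sample}, applied to the reduced graph with the numbers $|G_a|$, gives
$$
w(G)\le5\lambda c-c(2c^2-\lambda)(P-5)<W_j.
$$
Both contradict \eqref{Eq:Assume}. Hence $P=5$, and \eqref{Eq:Light} yields $w(G)=W_j$ and $\Delta=p'=0$.

Since $\Delta=0$, we have $q\le5$. Then $P=5$ forces $q=5$ and $|G_a|\ge c$ for all $a$. So the reduced graph is a pentagon, and both of its colors are free because $p'=0$. Equality in \eqref{Eq:Light} also shows that every part $X$ has $u(X)=W_{j-2}$. By Fact~\ref{Fact:Ind},
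$$
W_{j-2}=u(X)\le W_{j-2}-(|R_X|-T)\,e_R(X)-(|B_X|-T)\,e_B(X).
$$
As $|R_X|,|B_X|\ge2c>T$, no part contains a red or blue edge. The partition is therefore a $5$-split, and Case~\ref{Case:Light} is complete.

\begin{case}\label{Case:Heavy}
Some part $X$ has $u(X)>W_{j-2}$.
\end{case}

Write $R=R_X$, $B=B_X$, $x=|X|$, $\rho=|R|$ and $\beta=|B|$. By symmetry, assume that $\rho\le\beta$, so that $\beta\ge1$. Since $u(X)\le\lambda x$, we have $x>c>1$.

A vertex outside $X$ that is joined to $X$ in a priced color has load at least $Tx>\lambda$, contrary to Fact~\ref{Fact:Load}. Thus blue is free, and red is free if $\rho\ge1$. If $\rho=0$, we give the name red to any free color other than blue. This changes none of $R$, $B$ and $u(X)$, and the other parts will not be used again. So we may assume that both colors are free.

If $\rho\ge T$, then $\beta\ge T$ as well, and Fact~\ref{Fact:Ind} gives $u(X)\le W_{j-2}$. Hence
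\begin{equation}\label{Eq:rho}
\rho<T.
\end{equation}
Counting the monochromatic triangles that meet $X$, we get
\begin{equation}\label{Eq:Delete}
w(G)=w(G-X)+u(X)-x\big(e_R(R)+e_B(B)\big).
\end{equation}
Since $w(G-X)\le w(R)+w(B)\le\lambda\rho+w(B)$, it follows that
\begin{equation}\label{Eq:Key}
w(G)\le u(X)+\lambda\rho+w(B)-x\,e_B(B).
\end{equation}

\begin{subcase}\label{Sub:Small}
$x<T$.
\end{subcase}

Here $W_{j-2}<\lambda x<\lambda T<W_2$ by Lemma~\ref{Lem:Num}(iv), so $j=3$. Fact~\ref{Fact:Load} and \eqref{Eq:Delete} show that $e_B(B)\le u(X)/x$, and Fact~\ref{Fact:Ind} gives $w(B)\le W_2+Te_B(B)$. Substituting into \eqref{Eq:Key}, we obtain
\begin{equation}\label{Eq:Small}
w(G)\le u(X)+\lambda\rho+W_2+(T-x)\frac{u(X)}x=T\,\frac{u(X)}x+\lambda\rho+W_2.
\end{equation}

We next bound $u(X)$. Let green be the third free color, and let $p$ be the number of edges inside $X$ that are not green. In $u(X)$, a red edge is charged $\rho$, a blue edge is charged $\beta\ge\rho$, and a priced edge is charged $T>\rho$. Also, each triangle in $X$ is either green or contains one of these $p$ edges. Thus
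$$
u(X)\le\lambda x-\mu(X)-\rho p\qquad\text{and}\qquad\binom x3\le\mu(X)+(x-2)p.
$$
If $\rho\ge x-2$, these inequalities give $u(X)\le\lambda x-\binom x3\le W_1$, contrary to the choice of $X$. So $\rho<x-2$, and
$$
\mu(X)+\rho p\ge\frac\rho{x-2}\binom x3=\frac{\rho x(x-1)}6\ge\frac{\rho^2x}6.
$$
Hence $u(X)/x\le\lambda-\rho^2/6$. Now \eqref{Eq:Small} and Lemma~\ref{Lem:Num}(i) and~(iv) give
$$
w(G)\le\lambda T+W_2+\Big(\lambda\rho-\frac{T\rho^2}6\Big)\le\lambda T+W_2+\frac{3\lambda^2}{2T}<4W_1+\frac{\lambda T}2<5W_1=W_3,
$$
which contradicts \eqref{Eq:Assume}.

\medskip
In the two remaining subcases $x\ge T$, and we first derive two bounds common to both. Let $\delta=\max\{0,T-\beta\}$. Each blue edge of $X$ forms a blue triangle with any vertex of $B$, so $e_B(X)\le\lambda$ by Fact~\ref{Fact:Load}. Therefore
\begin{equation}\label{Eq:BlueX}
\beta\,e_B(X)\ge T\,e_B(X)-\lambda\delta.
\end{equation}
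Furthermore,
\begin{equation}\label{Eq:BlueB}
\lambda\delta+w(B)-x\,e_B(B)\le\begin{cases}
\lambda T<W_{j-1} & \text{if }\delta>0,\\
W_{j-1} & \text{if }\delta=0.
\end{cases}
\end{equation}
The first line uses $w(B)\le\lambda\beta$ and Lemma~\ref{Lem:Num}(iv) and~(v). The second uses Fact~\ref{Fact:Ind} and $x\ge T$.

\begin{subcase}\label{Sub:Both}
$x\ge T$ and $\rho\ge1$.
\end{subcase}

The load of a vertex of $R$ shows that $e_R(X)\le\lambda$. By \eqref{Eq:rho}, this implies $\rho\,e_R(X)\ge Te_R(X)-\lambda(T-\rho)$. Together with \eqref{Eq:BlueX} and Fact~\ref{Fact:Ind} for the colors red and blue, we get
$$
u(X)\le W_{j-2}+\lambda(T-\rho)+\lambda\delta.
$$
Then \eqref{Eq:Key} and \eqref{Eq:BlueB} yield
$$
w(G)\le W_{j-2}+\lambda T+W_{j-1}.
$$
If $j=3$, the right side is less than $5W_1=W_3$ by Lemma~\ref{Lem:Num}(iv). If $j\ge4$, then $\lambda T<W_2\le W_{j-2}$, so by Lemma~\ref{Lem:Num}(v) the right side is less than $2W_{j-2}+W_{j-1}\le2W_{j-1}\le W_j$. In either event \eqref{Eq:Assume} is contradicted.

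\begin{subcase}\label{Sub:One}
$x\ge T$ and $\rho=0$.
\end{subcase}

By \eqref{Eq:BlueX} and Fact~\ref{Fact:Ind} for the color blue, $u(X)\le W_{j-1}+\lambda\delta$. So \eqref{Eq:Key} and \eqref{Eq:BlueB} give $w(G)\le2W_{j-1}\le W_j$, where the first inequality is strict if $\delta>0$. By \eqref{Eq:Assume}, we conclude that $w(G)=W_j=2W_{j-1}$ and $\beta\ge T$. Fact~\ref{Fact:Ind} now gives
\begin{align*}
u(X)&\le W_{j-1}-(\beta-T)\,e_B(X),\\
w(B)-x\,e_B(B)&\le W_{j-1}-(x-T)\,e_B(B).
\end{align*}
By \eqref{Eq:Key}, both left sides equal $W_{j-1}$. They are at most $\lambda x$ and $\lambda\beta$, respectively, so $x,\beta\ge W_{j-1}/\lambda>T$. It follows that $e_B(X)=e_B(B)=0$, and $X$ and $B$ form a $2$-split. This completes Case~\ref{Case:Heavy} and the proof of Theorem~\ref{Thm:Refined}.
\end{proof}

It remains to choose $\lambda$.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
With the notation \eqref{Eq:Not}, let $\lambda=M_i(m+1)-M_i(m)$. If $\lambda=0$, then $M_i(m)=M_i(m+1)=0$ by Lemma~\ref{Lem:M}, and \eqref{Eq:Upper} proves the theorem.

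Otherwise $\lambda\ge1$. By Lemma~\ref{Lem:M}, the expression $\lambda s-M_i(s)$ attains its maximum at $s=m$, so $W_k=NW_i=N(\lambda m-M_i(m))$. Let $G$ be any Gallai $k$-coloring of $K_n$, and let all $k$ colors be free. Theorem~\ref{Thm:Refined} gives
\begin{equation}\label{Eq:Lower}
\mu(G)\ge\lambda n-W_k=N\,M_i(m)+\lambda r=r\,M_i(m+1)+(N-r)\,M_i(m),
\end{equation}
which matches \eqref{Eq:Upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Structure}]
Keep the same $\lambda$. Since $n\ge gr_k(K_3:K_3)$, we have $m\ge2$ for odd $k$ and $m\ge5$ for even $k$, so $\lambda\ge1$. An extremal coloring $G$ attains equality in \eqref{Eq:Lower}, and so it has weight $W_k$. The first assertion now follows from Theorem~\ref{Thm:Refined}.

Let $k$ be odd and $n\ge3N$. Then $m\ge3$ and $\lambda=\binom m2>1$. By Lemma~\ref{Lem:Num}(v), the $2$-split in Theorem~\ref{Thm:Refined} does not arise for odd $j$, so $G$ has a $5$-split. Each part uses only the other $k-2$ colors and thus has weight at most $W_{k-2}$. These five weights sum to $W_k=5W_{k-2}$, so they all equal $W_{k-2}$.

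Repeating the argument inside the parts, we arrive after $(k-1)/2$ rounds at $N$ monochromatic complete graphs of weight $W_1$. The expression $\binom m2s-\binom s3$ attains its maximum only at $s=m$ and $s=m+1$, so these are the only possible orders.

Conversely, a coloring of this form has exactly $r$ final parts of order $m+1$, and every monochromatic triangle lies inside a final part. It is therefore extremal by Theorem~\ref{Thm:Main}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Good}}\label{Sec:Good}

Let $h_0=1$, $h_1=2$ and $h_j=5h_{j-2}$ for $j\ge2$. By Theorem~\ref{Thm:CG}, we have $h_j=gr_j(K_3:K_3)-1$ for $j\ge1$. Each ratio $h_{j+1}/h_j$ is $2$ or $5/2$.

It was shown in \cite{LBW} that a Gallai $k$-coloring with no monochromatic triangle, in which every vertex misses some color, has at most $h_{k-1}$ vertices. We need a version that tolerates a few vertices seeing all $k$ colors. It is obtained by giving each vertex its own weight in the usual induction for Theorem~\ref{Thm:CG}.

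\begin{lemma}\label{Lem:Local}
Let $G$ be a Gallai colored complete graph with no monochromatic triangle, and let $d(v)$ be the number of colors on the edges at $v$. Then
$$
\sum_{v\in V(G)}\frac1{h_{d(v)}}\le1.
$$
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case of one vertex being trivial. A color that joins a part of a Gallai partition to another part cannot appear inside the first part, since this would create a monochromatic triangle.

Suppose that $G$ has a Gallai partition with two parts. Then every vertex sees exactly one more color in $G$ than in its own part. By induction and $h_{j+1}\ge2h_j$, each part contributes at most $1/2$ to the sum.

Otherwise take any Gallai partition. It has at most five parts. Each part is joined to the rest of $G$ in both colors, or else this part and its complement would form a Gallai partition with two parts. So every vertex sees exactly two more colors in $G$ than in its own part, and each part contributes at most $1/5$.
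\end{proof}

We combine this lemma with Theorem~\ref{Thm:Sim} and Ramsey's theorem. The use of these two tools follows the two-color work of Keevash and Sudakov \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{Thm:Good}]
Let $h=h_{k-1}\ge2$, so that $p=h+1$. For the lower bound we use the construction of \cite{LBW}. Take a Gallai $(k-1)$-coloring of $K_h$ with no monochromatic triangle, blow up its vertices into classes of nearly equal size, and use the $k$th color inside the classes. All $\ex(n,K_{h+1})$ edges between the classes are good.

For the upper bound, let $s$ be large in terms of $k$. Let $H$ be the complete $h$-partite graph with classes $A_1,\dots,A_h$, where $|A_1|=3$ and $|A_2|=\dots=|A_h|=s$, together with one extra edge inside $A_1$. Then $H$ has chromatic number $h+1$, and deleting the extra edge lowers this number. By Theorem~\ref{Thm:Sim}, both remaining assertions follow if the good edges of a $k$-coloring never contain a copy of $H$.

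Suppose that they do. Apply the bipartite Ramsey theorem to each pair among $A_2,\dots,A_h$, and the pigeonhole principle to the three vertices of $A_1$. In this way we shrink each class $A_a$ with $a\ge2$ to a pair $\{v_a,v_a'\}$, such that every remaining vertex of another class is joined to $v_a$ and $v_a'$ in the same color. Let
$$
L=A_1\cup\{v_2,\dots,v_h\}.
$$
Every triangle of $L$ contains an edge of $H$, which is good. So $L$ is Gallai colored and has no monochromatic triangle.

For $a\ge2$, no edge $zv_a$ of $L$ has the color of $v_av_a'$, since otherwise the good edge $zv_a$ would lie in the monochromatic triangle $zv_av_a'$. Thus each of $v_2,\dots,v_h$ sees at most $k-1$ colors in $L$, while each vertex of $A_1$ sees at most $k$. Applying Lemma~\ref{Lem:Local} to $L$ gives
$$
\frac{h-1}{h}+\frac3{h_k}\le1.
$$
This means that $h_k\ge3h_{k-1}$, which contradicts $h_k\le\frac52h_{k-1}$.
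\end{proof}

\begin{thebibliography}{99}

\bibitem{CG}
F.~R.~K. Chung and R.~L. Graham.
\newblock Edge-colored complete graphs with precisely colored subgraphs.
\newblock {\em Combinatorica}, 3:315--324, 1983.

\bibitem{CKPSTY}
J.~Cummings, D.~Kr\'al', F.~Pfender, K.~Sperfeld, A.~Treglown, and M.~Young.
\newblock Monochromatic triangles in three-coloured graphs.
\newblock {\em J. Combin. Theory Ser. B}, 103:489--503, 2013.

\bibitem{FGP}
J.~Fox, A.~Grinshpun, and J.~Pach.
\newblock The Erd\H{o}s-Hajnal conjecture for rainbow triangles.
\newblock {\em J. Combin. Theory Ser. B}, 111:75--125, 2015.

\bibitem{FMO}
S.~Fujita, C.~Magnant, and K.~Ozeki.
\newblock Rainbow generalizations of Ramsey theory - a dynamic survey.
\newblock {\em Theory Appl. Graphs}, 0(1), 2014.

\bibitem{Gallai}
T.~Gallai.
\newblock Transitiv orientierbare Graphen.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

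\bibitem{Goodman}
A.~W. Goodman.
\newblock On sets of acquaintances and strangers at any party.
\newblock {\em Amer. Math. Monthly}, 66:778--783, 1959.

\bibitem{GSSS}
A.~Gy\'arf\'as, G.~S\'ark\"ozy, A.~Seb\H{o}, and S.~Selkow.
\newblock Ramsey-type results for Gallai colorings.
\newblock {\em J. Graph Theory}, 64:233--243, 2010.

\bibitem{GS}
A.~Gy\'arf\'as and G.~Simonyi.
\newblock Edge colorings of complete graphs without tricolored triangles.
\newblock {\em J. Graph Theory}, 46:211--216, 2004.

\bibitem{KS}
P.~Keevash and B.~Sudakov.
\newblock On the number of edges not covered by monochromatic copies of a fixed graph.
\newblock {\em J. Combin. Theory Ser. B}, 90:41--53, 2004.

\bibitem{KPS}
A.~Kiem, S.~Pokutta, and C.~Spiegel.
\newblock The four-color Ramsey multiplicity of triangles.
\newblock arXiv:2312.08049.

\bibitem{LBW}
X.~Li, H.~Broersma, and L.~Wang.
\newblock Extremal problems and results related to Gallai-colorings.
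\newblock {\em Discrete Math.}, 344:112567, 2021. arXiv:2006.04879.

\bibitem{LMSSS}
H.~Liu, C.~Magnant, A.~Saito, I.~Schiermeyer, and Y.~Shi.
\newblock Gallai-Ramsey number for $K_4$.
\newblock {\em J. Graph Theory}, 94:192--205, 2020.

\bibitem{LPS}
H.~Liu, O.~Pikhurko, and M.~Sharifzadeh.
\newblock Edges not in any monochromatic copy of a fixed graph.
\newblock {\em J. Combin. Theory Ser. B}, 135:16--43, 2019.

\bibitem{MS}
C.~Magnant and I.~Schiermeyer.
\newblock Gallai-Ramsey number for $K_5$.
\newblock {\em J. Graph Theory}, 101:455--492, 2022. arXiv:1901.03622.

\bibitem{Sim}
M.~Simonovits.
\newblock A method for solving extremal problems in graph theory, stability problems.
\newblock In {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 279--319. Academic Press, 1968.

\end{thebibliography}

\end{document}
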